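\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Scalar curvature integrals and convex spheres]
{Scalar curvature integrals and the total curvature of a convex sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Hu's sharp first-order estimates for the
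integral of scalar curvature over a geodesic ball, in manifolds with
nonnegative sectional curvature and almost Euclidean volume growth.
The ball is replaced by a nearby convex domain. Reilly's formula shows
that this domain satisfies the two-dimensional form of the
Gauss--Bonnet formula, in every dimension, up to an error quadratic in
the volume deficit. Both estimates then follow from standard comparison
theorems applied to its boundary.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(M^n,g)$, $n\ge3$, be a smooth Riemannian manifold that is
complete, connected, noncompact, and has no boundary. Its sectional,
Ricci, and scalar curvatures are denoted by $K$, $\Ric$, and $S$.
For $p\in M$ and $r>0$, put
\[
 I_p(r)=\int_{B_p(r)}S\dd\mu_g,\qquad
 v_p(r)=\frac{\Vol B_p(r)}{\omega_nr^n},\qquad \rho=d(p,\cdot),
\]
where $\omega_n$ is the volume of the unit ball of $\R^n$.
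If $\Ric\ge0$, then $v_p(r)$ decreases, as $r\to\infty$, to the
asymptotic volume ratio $v$, which does not depend on $p$.

Bounds for $r^{2-n}I_p(r)$ are higher-dimensional versions of the
Cohn-Vossen inequality, and go back to a problem of Yau
\cite[Problem~9]{Yau92}. Under $K\ge0$, Petrunin \cite{Pet09} bounded
this quantity by a dimensional constant. Jiang and Li \cite{JL26}
improved the bound to $C(n)(1-v)$, using bi-Lipschitz estimates for
Alexandrov spaces and induction on the dimension.
Xu \cite{XuSharp26} obtained sharp bounds for the limit as
$r\to\infty$ when $n\le6$ or $M$ has a pole, by combining Chern's
transgression forms with volume comparison. More recently,
Xu \cite{XuNoncollapse26} bounded $r^{2-n}I_p(\alpha r)$, for
$0<\alpha<1$, by a multiple of $1-v_p(r)$, assuming only $\Ric\ge0$
and noncollapsing.

The sharp first-order behavior at a finite radius was determined by
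Hu \cite[Theorem~1.1]{Hu26}. The purpose of this paper is to give a
simpler proof of that theorem.

\begin{theorem}[Hu]\label{thm:main}
Let $n\ge3$. There exist $C_n,\delta_n>0$, depending on $n$ alone,
with the following property. If $K\ge0$ and $0\le1-v\le\delta_n$,
then all $p\in M$ and $r>0$ satisfy
\begin{align}
 r^{2-n}I_p(r)&\le2n\omega_n(1-v)+C_n(1-v)^2,\label{eq:upper}\\
 r^{2-n}I_p(r)&\ge2n\omega_n\bigl(1-v_p(r)\bigr)-C_n(1-v)^2.
 \label{eq:lower}
\end{align}
For no choice of $C_n,\delta_n$ can the coefficient $2n\omega_n$ be
decreased in \eqref{eq:upper} or increased in \eqref{eq:lower}.
The remainder in \eqref{eq:upper} cannot be replaced by $o((1-v)^2)$.
\end{theorem}

Put $\delta=1-v$. We construct a domain $\Omega$ lying between the
balls $B_p(1\pm\varepsilon)$, where $\varepsilon=O(\delta)$, whose
boundary $\Sigma$ has positive second fundamental form $A$. The domain
is the unit ball of an almost isometric chart. Summing Reilly's
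formula over the $n$ coordinate functions gives
\begin{equation}\label{eq:intro-GB}
 \frac12\int_\Omega S+\int_\Sigma\det A=n\omega_n+O(\delta^2).
\end{equation}
The Heintze--Karcher inequality outside $\Omega$, and Hessian and
volume comparison from $p$, give the two sides of
\begin{equation}\label{eq:intro-sandwich}
 n\omega_nv\le\int_\Sigma\det A
 \le n\omega_nv_p(1+\varepsilon)+O(\delta^2).
\end{equation}
Estimates \eqref{eq:upper} and \eqref{eq:lower} follow by subtraction
and scaling.

Hu's proof, the only earlier one known to us, works in a chart of
radius about $1/\delta$. It corrects the metric so that its linearized
Ricci tensor becomes nonnegative, expands distance and volume to first
order, and compares different radii through a monotonicity formula
and a kernel identity. None of these steps is needed here. We use one
domain of unit size, and all products of second derivatives are handled
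by one fact: a convex function with bounded gradient has bounded
Monge--Amp\`ere mass.

Several ingredients come from earlier work. The chart is a local
version of Hu's Busemann coordinates. The ideas of dominating their
Hessians by the Hessian of a single average, and of making that average
convex in the chart, are from \cite[Lemmas~3.1--3.4]{Hu26}. A similar
averaging of distance functions occurs in Burago--Ivanov \cite{BI10}.
The first inequality in \eqref{eq:intro-sandwich} is known
\cite{PanYi26}; it is combined with the exact Chern--Gauss--Bonnet
formula in low dimensions in \cite{XuSharp26} and
\cite[Section~6]{Hu26}. Bochner's and Reilly's formulas have been
applied to coordinate functions in the study of mass, for example by
Bartnik \cite{Bar86} and Miao--Wang \cite{MW16}. The examples proving
optimality are Hu's. Our contribution is formula \eqref{eq:intro-GB}
in all dimensions and the resulting proof of both estimates.

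Section~\ref{sec:chart} constructs $\Omega$ and bounds the error terms.
Section~\ref{sec:bounds} proves \eqref{eq:upper} and \eqref{eq:lower},
and Section~\ref{sec:examples} proves the optimality statements.

\section{Averaged distance functions and a convex sphere}
\label{sec:chart}

If $v=1$ and $K\ge0$, then $M$ is Euclidean by Bishop--Gromov rigidity.
In this section and the next we therefore assume $K\ge0$ and
$0<\delta=1-v\le\delta_n$. The threshold $\delta_n$ will be decreased
finitely many times. The constants $C$ and those implicit in $O(\cdot)$
depend only on $n$. We put $m=n-1$ and $s_n=n\omega_n$, and identify
$T_pM$ isometrically with $\R^n$.

Two standard comparison results will be used; see \cite{Petersen16}.
First, $\Hess d(z,\cdot)\le g/d(z,\cdot)$ away from $z$. Across the cut
locus this holds distributionally, both on $M$ and along each geodesic.
Second, let $J_x(t,\theta)$ be the polar volume density at $x$, set
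equal to zero after the cut time. Then $t^{-m}J_x(t,\theta)$ is
nonincreasing in $t$ and is at most one. Consequently the function
\[
 a_p(t)=\frac1{s_nt^m}\int_{S_pM}J_p(t,\theta)\dd\theta
\]
is nonincreasing. Since $v_p(r)=nr^{-n}\int_0^ra_p(t)t^m\dd t$, we have
\begin{equation}\label{eq:BG}
 v\le a_p(r)\le v_p(r)\le1,\qquad
 v_p'(r)=\frac nr\bigl(a_p(r)-v_p(r)\bigr)\ge-\frac{n\delta}r,
\end{equation}
the formula for the derivative holding almost everywhere.

\subsection{Almost isometric coordinates}

\begin{lemma}\label{lem:average}
There are smooth maps $\varphi:B_p(2)\to\R$ and $F:B_p(2)\to\R^n$,
both vanishing at $p$, such that, with $Q=\Hess\varphi+4n\delta g$,
\begin{gather}
 |\nabla\varphi|\le C\delta,\qquad Q\ge\delta g,\qquad
 |\Hess F(w,w)|\le Q(w,w),\label{eq:hessian}\\
 |dF(w)|=(1+O(\delta))|w|\label{eq:isometry}
\end{gather}
for every tangent vector $w$. Every unit-speed geodesic $\gamma$ with
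$\gamma(0)=p$ satisfies
\begin{equation}\label{eq:radial}
 dF(\dot\gamma(t))=\dot\gamma(0)+O(\delta)\qquad(0\le t<2).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: average over a distant annulus.}
Let $Z=B_p(2R)\setminus B_p(R)$. Since $1/v<1+2\delta$, we can choose
$R\ge4+1/\delta$ so large that
\[
 \omega_n\bigl((2R+4)^n-(R-4)^n\bigr)\le(1+2\delta)\Vol Z.
\]
A bar will denote the volume average over $z\in Z$. The functions
$b_z=d(p,z)-d(\cdot,z)$ are $1$-Lipschitz, vanish at $p$, and satisfy
$\Hess b_z\ge-\delta g$ on $B_p(4)$.

Fix $x\in B_p(4)$. For almost every $z$, the function $b_z$ is smooth
near $x$, and $\nabla b_z(x)$ is the direction from $x$ to $z$.
Since $J_x(t,\theta)\le t^m$ and $Z\subset B_x(2R+4)\setminus B_x(R-4)$,
the distribution of this direction has density at most $1+2\delta$
with respect to the uniform probability measure on $S_xM$. This density
is therefore within $4\delta$ of $1$ in $L^1$, so at $x$
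\begin{equation}\label{eq:moments}
 \overline{db_z}=O(\delta),\qquad
 n\,\overline{db_z\otimes db_z}=g+O(\delta).
\end{equation}
Put $u_z=\nabla b_z(p)$ and define, on $B_p(4)$,
\[
 \varphi=n\,\overline{b_z},\qquad F=n\,\overline{b_zu_z}.
\]
By dominated convergence these maps are $C^1$ and may be differentiated
under the average. In particular $|\nabla\varphi|\le C\delta$.
For $\theta\in\R^n$ with $|\theta|\le1$, the weights
$1+\ip{u_z}{\theta}$ lie in $[0,2]$, and hence
\begin{equation}\label{eq:semiconvex}
 \Hess\bigl(\varphi+\ip F\theta\bigr)\ge-2n\delta g.
\end{equation}

\smallskip\noindent
\emph{Step 2: compute the differential from a triangle.}
Let $c:[0,1]\to B_p(3)$ be a geodesic of speed at most $3$. The
remainder $b_z(c(1))-b_z(c(0))-db_z(\dot c(0))$ is at least $-5\delta$
for almost every $z$. Its average is $O(\delta)$, because
$|\nabla\varphi|\le C\delta$. Therefore
\begin{equation}\label{eq:affine}
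 \overline{\bigl|b_z(c(1))-b_z(c(0))-db_z(\dot c(0))\bigr|}=O(\delta).
\end{equation}
Now let $x\in B_p(2)$ and $w\in S_xM$. Take any $\xi,\xi'\in T_pM$ of
length less than $3$ with $\exp_p\xi=x$ and $\exp_p\xi'=\exp_xw$, and
put $\zeta=\xi'-\xi$. Applying \eqref{eq:affine} to the three geodesics
with initial velocities $\xi$, $\xi'$, and $w$ gives
\[
 \overline{\bigl|db_z(w)-\ip{u_z}{\zeta}\bigr|}=O(\delta).
\]
Both terms inside the absolute value are bounded. Using
\eqref{eq:moments} at $p$ and at $x$, we obtain
\begin{align*}
 dF(w)&=n\,\overline{\ip{u_z}{\zeta}u_z}+O(\delta)=\zeta+O(\delta),\\
 |\zeta|^2&=n\,\overline{\ip{u_z}{\zeta}^2}+O(\delta)
   =n\,\overline{db_z(w)^2}+O(\delta)=1+O(\delta).
\end{align*}
This proves \eqref{eq:isometry}. If $w=\dot\gamma(t)$, we may take
$\xi=t\dot\gamma(0)$ and $\xi'=(t+1)\dot\gamma(0)$, which proves
\eqref{eq:radial}.

\smallskip\noindent
\emph{Step 3: smooth.}
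Mollify $\varphi$ and $F$ in finitely many charts covering
$\overline{B_p(2)}$, and patch with a fixed partition of unity. This
operation is linear, and the approximations converge in $C^1$. The
terms of the Hessian that contain Christoffel symbols or derivatives of
the partition involve only the $1$-jet of the function. They therefore
change \eqref{eq:semiconvex} by an error tending to zero, uniformly in
$\theta$. For a fine enough approximation, the first-derivative
estimates persist and \eqref{eq:semiconvex} holds with $3n$ in place of
$2n$. Thus $Q+\Hess\ip F\theta\ge\delta g$ for all $|\theta|\le1$,
which gives the rest of \eqref{eq:hessian}. Finally, subtract the
values at $p$.
\end{proof}

We multiply $F$ by a factor that makes its unit sphere convex. Set
\[
 y=(1+2\varphi)F,\qquad \Omega=\{x\in B_p(2):|y(x)|\le1\},\qquad
 \Sigma=\partial\Omega,
\]
and let $e=\sum_idy^i\otimes dy^i$ be the pullback of the Euclidean
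metric. Write $\nu$ for the outward unit normal of $\Sigma$,
$A=\nabla\nu$ for its second fundamental form, and
\[
 H=\tr A,\qquad L=A-g|_{T\Sigma}.
\]

\begin{lemma}\label{lem:sphere}
The map $y$ is a diffeomorphism from $\Omega$ onto the closed unit ball
of $\R^n$. There is $\varepsilon=C\delta$ such that
$B_p(1-\varepsilon)\subset\Omega\subset B_p(1+\varepsilon)$.
On $\Omega$ and on $\Sigma$, respectively,
\begin{gather}
 e=g+O(\delta),\qquad |\Hess y(w,w)|\le CQ(w,w),\label{eq:chart}\\
 dy(\nu)=y+O(\delta),\qquad A>0,\qquad |L(w,w)|\le CQ(w,w).
 \label{eq:boundary}
\end{gather}
At any point of $\Sigma$, every unit-speed minimizing geodesic $\gamma$
arriving from $p$ satisfies
\begin{equation}\label{eq:angle}
 \ip{\dot\gamma}{\nu}\ge1-C\delta^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda=1+2\varphi=1+O(\delta)$. The product rule gives
\begin{equation}\label{eq:product}
 dy=dF+O(\delta),\qquad \Hess y=\lambda\Hess F+2FQ+O(\delta).
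\end{equation}
As $Q\ge\delta g$, this proves \eqref{eq:chart} on all of $B_p(2)$.
Also \eqref{eq:radial} holds for $y$, and integrating it gives
\begin{equation}\label{eq:position}
 y(\gamma(t))=t\bigl(\dot\gamma(0)+O(\delta)\bigr),\qquad
 |y|=(1+O(\delta))\rho.
\end{equation}
Thus $y$ is a proper local diffeomorphism from $\{|y|<3/2\}$ to the
Euclidean ball of radius $3/2$, and so is a covering. It has one sheet
because $y^{-1}(0)=\{p\}$. The two inclusions also follow from
\eqref{eq:position}.

Let $h=|y|^2/2$. On $\Sigma$ we have $\nabla h=(dy)^*y$, so
$|\nabla h|=1+O(\delta)$ and $dy(\nu)=y+O(\delta)$. Moreover,
\[
 A=|\nabla h|^{-1}\bigl(e+\ip y{\Hess y}\bigr)\big|_{T\Sigma},
\]
which gives the bound for $L$. Since $\ip yF=1/\lambda$ on $\Sigma$,
equations \eqref{eq:hessian} and \eqref{eq:product} yield
\[
 \ip y{\Hess y}\ge(2/\lambda-\lambda)Q-C\delta g\ge-C\delta g.
\]
Hence $A>0$. Finally, \eqref{eq:radial} and \eqref{eq:position} give
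$dy(\dot\gamma)=y+O(\delta)$ on $\Sigma$. Therefore
$|\dot\gamma-\nu|=O(\delta)$, and \eqref{eq:angle} follows from
$\ip{\dot\gamma}{\nu}=1-\frac12|\dot\gamma-\nu|^2$.
\end{proof}

\subsection{Integrals of minors}

For a symmetric bilinear form $P$, let $\sigma_k(P)$ be the $k$th
elementary symmetric function of its eigenvalues with respect to $g$.

\begin{lemma}\label{lem:minors}
Let $N$ be $\Omega$ or $\Sigma$, and let $P$ be a continuous symmetric
form on $TN$ with $|P(w,w)|\le CQ(w,w)$. Then
\[
 \int_N|\sigma_k(P)|=O(\delta^k)\qquad(1\le k\le\dim N).
\]
\end{lemma}

\begin{proof}
Write $Q_N=Q|_{TN}$. In an orthonormal frame, $\sigma_k$ is the sum of
the principal $k\times k$ minors. For corresponding principal
submatrices $P_I$ and $Q_I$, the eigenvalues of
$Q_I^{-1/2}P_IQ_I^{-1/2}$ lie in $[-C,C]$. Hence
$|\sigma_k(P)|\le C^k\sigma_k(Q_N)$. Since
$\det(\Id+Q_N/\delta)=\sum_k\delta^{-k}\sigma_k(Q_N)$ has nonnegative
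terms, it is enough to prove
\begin{equation}\label{eq:MA}
 \int_N\det(\Id+Q_N/\delta)\le C.
\end{equation}

Let $D$ be the closed Euclidean unit ball of dimension $\dim N$. Define
$\Phi:D\to N$ by requiring that $y\circ\Phi$ be the identity if
$N=\Omega$, and the inverse stereographic projection onto a closed
hemisphere if $N=\Sigma$. At most two such maps cover $N$, and
$\Phi^*g$ is uniformly comparable to the Euclidean metric. If $c$ is
the image under $\Phi$ of a unit-speed straight segment, then
$(y\circ c)''=O(1)$. With $\nabla$ the connection of $M$, we have
\[
 dy(\nabla_{\dot c}\dot c)=(y\circ c)''-\Hess y(\dot c,\dot c),
\]
so $|\nabla_{\dot c}\dot c|\le C(1+Q(\dot c,\dot c))$ by
\eqref{eq:chart}. Because $|\nabla\varphi|\le C\delta$,
\[
 (\varphi\circ c)''
 =\Hess\varphi(\dot c,\dot c)+d\varphi(\nabla_{\dot c}\dot c)
 \ge\tfrac12Q(\dot c,\dot c)-C\delta.
\]
For a large dimensional constant $C'$, the function
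$U(\zeta)=2\delta^{-1}\varphi(\Phi(\zeta))+C'|\zeta|^2$ on $D$ thus has
Euclidean derivatives satisfying
\[
 \partial^2U\ge\Phi^*(g+Q/\delta)>0,\qquad |\partial U|\le C.
\]
The gradient map $\partial U$ is injective by strict convexity. Hence
\[
 \int_{\Phi(D)}\det(\Id+Q_N/\delta)
 \le C\int_D\det\partial^2U=C\Vol\bigl(\partial U(D)\bigr)\le C,
\]
which proves \eqref{eq:MA}.
\end{proof}

\section{First-order bounds from Reilly's formula}
\label{sec:bounds}

Put $\kappa=\tr_\Sigma Q$. Lemmas~\ref{lem:sphere} and \ref{lem:minors}
give
\[
 \kappa\ge\delta,\qquad |L|\le C\kappa,\qquad
 \int_\Sigma\kappa=O(\delta),\qquad |\Sigma|=O(1).
\]
In particular, a term of size $O(\delta\kappa)$ has integral
$O(\delta^2)$ over $\Sigma$. Expanding $\det A=\det(\Id+L)$ and applying
Lemma~\ref{lem:minors} to the terms of degree at least two, we get
\begin{equation}\label{eq:linear-det}
 \int_\Sigma\det A=\int_\Sigma(1+\tr L)+O(\delta^2).
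\end{equation}

\subsection{An approximate Gauss--Bonnet formula}

Reilly's formula \cite{Rei77} states that every $u\in C^\infty(\Omega)$
satisfies
\begin{equation}\label{eq:Reilly}
 \int_\Omega\bigl(2\sigma_2(\Hess u)-\Ric(\nabla u,\nabla u)\bigr)
 =\int_\Sigma\bigl(2u_\nu\Delta_\Sigma u+Hu_\nu^2
      +A(\nabla^\Sigma u,\nabla^\Sigma u)\bigr).
\end{equation}
Here $2\sigma_2(\Hess u)=(\Delta u)^2-|\Hess u|^2$ and $u_\nu=du(\nu)$.

\begin{proposition}\label{prop:GB}
We have
\[
 \frac12\int_\Omega S+\int_\Sigma\det A=s_n+O(\delta^2).
\]
\end{proposition}

\begin{proof}
Sum \eqref{eq:Reilly} over $u=y^1,\ldots,y^n$. By
Lemma~\ref{lem:minors}, the terms $\sigma_2(\Hess y^i)$ contribute
$O(\delta^2)$. Since $\Ric\ge0$,
\[
 \sum_i\Ric(\nabla y^i,\nabla y^i)=\ip{\Ric}{e}=(1+O(\delta))S.
\]

On $\Sigma$, put $\eta=y_\nu-y$ and $\tau=\tr_\Sigma e-m$; both are
$O(\delta)$. We have
\[
 \Delta_\Sigma y=\tr_\Sigma\Hess y-Hy_\nu=-my+O(\kappa),\qquad
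 \ip y{\Delta_\Sigma y}=-m-\tau,
\]
where the second identity is obtained by applying $\Delta_\Sigma$ to
$|y|^2=1$. The three boundary terms are therefore
\begin{align*}
 2\ip{y_\nu}{\Delta_\Sigma y}
   &=-2m-2\tau-2m\ip\eta y+O(\delta\kappa),\\
 H|y_\nu|^2&=m+\tr L+2m\ip\eta y+O(\delta\kappa),\\
 \ip A{e|_{T\Sigma}}&=m+\tr L+\tau+O(\delta\kappa).
\end{align*}
Their sum is $2\tr L-\tau+O(\delta\kappa)$, so
\[
 (1+O(\delta))\int_\Omega S=\int_\Sigma(\tau-2\tr L)+O(\delta^2).
\]
The right side is $O(\delta)$, and thus the factor $1+O(\delta)$ can be
dropped. The diffeomorphism $y:\Sigma\to\Sph^m$ has Jacobian
$1+\tau/2+O(\delta^2)$, which gives
$\int_\Sigma\tau=2s_n-2|\Sigma|+O(\delta^2)$. Consequently,
\[
 \frac12\int_\Omega S=s_n-\int_\Sigma(1+\tr L)+O(\delta^2),
\]
and \eqref{eq:linear-det} finishes the proof.
\end{proof}

\subsection{The total curvature of the boundary}

\begin{lemma}\label{lem:total}
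We have
\[
 s_nv\le\int_\Sigma\det A\le s_nv_p(1+\varepsilon)+C\delta^2.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the lower bound.}
Every point of $B_p(R)\setminus\Omega$ is reached from $\Sigma$ by an
outward normal geodesic of length less than $R$ that minimizes the
distance to $\Omega$. The Heintze--Karcher comparison theorem
\cite{HK78} says that, under $K\ge0$ and up to the first focal point,
the normal exponential map has Jacobian at most $\det(\Id+tA)$ at
distance $t$. This bound is positive for all $t\ge0$, since $A>0$. Hence
\[
 \Vol B_p(R)\le\Vol\Omega+\int_\Sigma\int_0^R\det(\Id+tA)\dd t.
\]
Dividing by $R^n$ and letting $R\to\infty$ gives
$s_nv\le\int_\Sigma\det A$.

\smallskip\noindent
\emph{Step 2: integrate the Hessian comparison over $\Sigma$.}
Let $f=\rho^2/2$. Where $f$ is smooth, $\Hess f\le g$, $H>0$, and
\eqref{eq:angle} give
\[
 \Delta_\Sigma f=\tr_\Sigma\Hess f-Hf_\nu
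 \le\psi:=m-(1-C\delta^2)H\rho.
\]
We deduce $\int_\Sigma\psi\ge0$, treating cut points by Calabi's
barrier argument. If $\int_\Sigma\psi<0$, there is
$u\in C^\infty(\Sigma)$ with $\Delta_\Sigma u>\psi$, because $\psi$ is
continuous and $\Sigma$ is closed and connected. Let $x$ minimize $f-u$
on $\Sigma$, and let $\gamma$ be a unit-speed minimizing geodesic from
$p$ to $x$. For small $s>0$, the function
$f_s=\frac12\bigl(s+d(\gamma(s),\cdot)\bigr)^2$ is smooth near $x$ and
touches $f$ from above there. At $x$ we have
$\nabla f_s=\rho\dot\gamma$ and $\Hess f_s\le\frac\rho{\rho-s}g$. Thus
$\Delta_\Sigma u(x)\le\Delta_\Sigma f_s(x)\le\psi(x)+O(s)$, which is a
contradiction for small $s$.

It follows that $\int_\Sigma H\rho\le m|\Sigma|+C\delta^2$. On $\Sigma$
we have $\rho=1+O(\delta)$, so $H\rho=m\rho+\tr L+O(\delta\kappa)$.
By \eqref{eq:linear-det} and the convexity of $t\mapsto t^{-m}$,
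\begin{equation}\label{eq:Minkowski}
 \int_\Sigma\det A\le\int_\Sigma\bigl(1+m(1-\rho)\bigr)+C\delta^2
 \le\int_\Sigma\rho^{-m}+C\delta^2.
\end{equation}

\smallskip\noindent
\emph{Step 3: pass to polar coordinates.}
By \eqref{eq:angle}, a minimizing geodesic from $p$ can meet $\Sigma$
only transversally and in the outward direction, hence at most once.
Let $E\subset S_pM$ be the compact set of directions whose geodesic
minimizes until it meets $\Sigma$. The first hitting time $t(\theta)$
is smooth near $E$, and $t(\theta)\ge1-\varepsilon$. The map
$\theta\mapsto\exp_p(t(\theta)\theta)$ sends $E$ onto $\Sigma$. By the
Gauss lemma, its Jacobian on $E$ is
$J_p(t(\theta),\theta)/\ip{\dot\gamma}{\nu}$. The area formula and
volume comparison give
\[
 \int_\Sigma\rho^{-m}
 \le(1+C\delta^2)\int_E\frac{J_p(t(\theta),\theta)}{t(\theta)^m}\dd\theta
 \le s_na_p(1-\varepsilon)+C\delta^2.
\]
Finally, \eqref{eq:BG} yields
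$a_p(1-\varepsilon)\le v_p(1-\varepsilon)\le v_p(1+\varepsilon)+C\delta^2$.
Substitution in \eqref{eq:Minkowski} proves the upper bound.
\end{proof}

\subsection{Return to geodesic balls}

\begin{proof}[Proof of the estimates in Theorem~\ref{thm:main}]
Since $S\ge0$ and $B_p(1-\varepsilon)\subset\Omega\subset
B_p(1+\varepsilon)$, Proposition~\ref{prop:GB} and
Lemma~\ref{lem:total} give
\begin{align*}
 I_p(1-\varepsilon)&\le\int_\Omega S\le2s_n\delta+C\delta^2,\\
 I_p(1+\varepsilon)&\ge\int_\Omega S
   \ge2s_n\bigl(1-v_p(1+\varepsilon)\bigr)-C\delta^2.
\end{align*}
Both right sides are $O(\delta)$, so multiplying them by
$(1\mp\varepsilon)^{2-n}=1+O(\delta)$ changes them by $O(\delta^2)$.
This proves \eqref{eq:upper} for $r=1-\varepsilon$ and \eqref{eq:lower}
for $r=1+\varepsilon$. The number $\varepsilon$ depends only on $n$ and
$\delta$, and both estimates are invariant under scaling. They
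therefore hold for every $r>0$.
\end{proof}

\section{Rotational examples and optimality}
\label{sec:examples}

We use the metrics of \cite[Section~4]{Hu26}; one computation suffices.

\begin{proof}[Proof of the optimality statements in Theorem~\ref{thm:main}]
For small $\delta>0$, let $\alpha=(1-\delta)^{1/m}$. Choose a smooth
concave function $f$ on $[0,\infty)$ with $f(t)=t$ for $t\le1-\delta^2$
and $f'(t)=\alpha$ for $t\ge1$. Give $\R^n$ the complete metric
$\mathrm dt^2+f(t)^2g_{\Sph^m}$, and let $p$ be the origin. The
sectional curvatures lie between $-f''/f$ and $(1-f'^2)/f^2$, which are
both nonnegative. Moreover $v=\alpha^m=1-\delta$ and $S\ge-2mf''/f$.
Hence
\begin{align*}
 I_p(1)&\ge2ms_n\int_{1-\delta^2}^1(-f'')f^{n-2}\dd t
   \ge2ms_n(1-\delta^2)^{n-2}(1-\alpha)\\
  &=2s_n\delta+\frac{n-2}{n-1}s_n\delta^2+O(\delta^3).
\end{align*}
As $n\ge3$, letting $\delta\downarrow0$ shows that \eqref{eq:upper}
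admits neither a smaller coefficient nor a remainder $o(\delta^2)$.

Suppose that \eqref{eq:lower} held with a coefficient $c$ in place of
$2s_n$. Apply it and \eqref{eq:upper} to the same metrics, and let
$r\to\infty$, so that $1-v_p(r)\to\delta$. This gives
$c\delta\le2s_n\delta+O(\delta^2)$ for all small $\delta$, and
therefore $c\le2s_n=2n\omega_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar86}
R.~Bartnik, \emph{The mass of an asymptotically flat manifold},
Comm. Pure Appl. Math. \textbf{39} (1986), 661--693.

\bibitem{BI10}
D.~Burago and S.~Ivanov, \emph{Boundary rigidity and filling volume
minimality of metrics close to a flat one},
Ann. of Math. (2) \textbf{171} (2010), 1183--1211.

\bibitem{HK78}
E.~Heintze and H.~Karcher, \emph{A general comparison theorem with
applications to volume estimates for submanifolds},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 451--470.

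\bibitem{Hu26}
Q.~Hu, \emph{Scalar curvature integrals on geodesic balls},
arXiv:2610.29596 (2026).

\bibitem{JL26}
Y.~Jiang and N.~Li, \emph{Curvature integral, volume ratio,
bi-Lipschitz for spaces with curvature bounded below},
arXiv:2609.29982 (2026).

\bibitem{MW16}
P.~Miao and X.~Wang, \emph{Boundary effect of Ricci curvature},
J. Differential Geom. \textbf{103} (2016), 59--82.

\bibitem{PanYi26}
S.~Pan and C.~Yi, \emph{A comparison theorem with applications to sharp
geometric inequalities for submanifolds}, arXiv:2605.06074 (2026).

\bibitem{Petersen16}
P.~Petersen, \emph{Riemannian geometry}, 3rd ed.,
Graduate Texts in Mathematics, vol.~171, Springer, 2016.

\bibitem{Pet09}
A.~Petrunin, \emph{An upper bound for the curvature integral},
St. Petersburg Math. J. \textbf{20} (2009), 255--265.

\bibitem{Rei77}
R.~C. Reilly, \emph{Applications of the Hessian operator in a
Riemannian manifold}, Indiana Univ. Math. J. \textbf{26} (1977),
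459--472.

\bibitem{XuSharp26}
G.~Xu, \emph{Integral of scalar curvature: sharp asymptotic bounds and
rigidity}, arXiv:2609.26357 (2026).

\bibitem{XuNoncollapse26}
G.~Xu, \emph{Integral of scalar curvature under volume non-collapse},
arXiv:2612.20365 (2026).

\bibitem{Yau92}
S.-T. Yau, \emph{Open problems in geometry}, in: Chern---a great
geometer of the twentieth century, International Press, 1992, 275--319.

\end{thebibliography}
\end{document}
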